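\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sub}[1]{\langle #1\rangle}
\DeclareMathOperator{\Leap}{Leaps}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Integrable derivations in the sense of Hasse-Schmidt\\ under non-flat and inseparable base change}
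\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated algebra over an excellent ring $k$. We attach to $A$ a finite $k$-module $Q$ and a finite reduced $k$-algebra $R$ such that the modules of $m$-integrable derivations of $A$, for all $m\le\infty$, commute with every base change $k\to L$ for which $\Tor_1^k(L,Q)=0$ and $L\otimes_kR$ is reduced. Neither flatness nor separability is required. Over a field we give a necessary and sufficient condition on $L$, and we determine all the conditions that occur. After a finite purely inseparable cover of a dense open subset of an integral base, we compute these modules for every $L$.

\smallskip
Keywords: Hasse-Schmidt derivation, Integrability, Base change, Inseparable extension, Leap.

MSC 2020: 13N15.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Let $A$ be an algebra over a commutative ring $k$ and let $1\le m\le\infty$. A Hasse-Schmidt derivation of length $m$ (\cite{HS}, \cite[\S27]{Ma2}) is a sequence $D=(D_n)_{n=0}^m$ of $k$-linear endomorphisms of $A$ with
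$$
D_0=\Id_A,\qquad D_n(ab)=\sum_{i+j=n}D_i(a)D_j(b).
$$
The derivations that occur as $D_1$ are called {\em $m$-integrable}. They form a submodule $\IDer_k(A;m)$ of $\Der_k(A)$, which is the whole module when $\mathbb Q\subset k$ or $A$ is smooth (\cite{Ma1}). In general these submodules decrease with $m$, and the integers $m$ at which they drop are the {\em leaps} of $A$. For finite $m$ and finitely presented $A$ they commute with localization (\cite{Na}), and in characteristic $p$ every leap is a power of $p$ (\cite{Ti1}). Miyamoto \cite{Mi} proved that a finitely generated algebra over a perfect field has finitely many leaps.

\smallskip

For a $k$-algebra $L$, put $A_L=L\otimes_kA$. Extension of scalars gives maps
$$
\Phi^{L,A}_m:L\otimes_k\IDer_k(A;m)\longrightarrow\IDer_L(A_L;m).
$$
Tirado Hern\'andez \cite[Cor. 3.19 and 3.29]{Ti2} showed that, for $A$ finitely generated and $m$ finite, $\Phi_m^{L,A}$ is bijective if $L$ is a polynomial ring, or if $k$ is a field and $L$ is separable. She also gave an inseparable field extension for which it is not. Both hypotheses make $L$ flat with geometrically reduced fibres. Here we treat extensions that need not have either property, and we include $m=\infty$. Let $A$ be finitely generated over a noetherian ring $k$. There are three main results.

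\smallskip

{\em A finite test} (Theorems \ref{finite} and \ref{main}). Suppose that $k$ is a G-ring, for instance an excellent ring, of any characteristic. There are a finite $k$-module $Q$ and a finite reduced $k$-algebra $R$ such that
$$
\Tor_1^k(L,Q)=0\ \text{ and }\ L\otimes_kR\text{ reduced}\quad\Longrightarrow\quad\Phi_m^{L,A}\text{ is bijective for all }m\le\infty .
$$
Over any noetherian ring the same holds for $m$ in a given finite range. Every test of the kind we use is forced by base change for some $A$ (Proposition \ref{converse}).

\smallskip

{\em A formula for every extension} (Theorem \ref{generic}). Suppose that $k$ is a domain of characteristic $p$. After replacing $k$ by a finite purely inseparable extension of some $k_f$, $f\neq0$, we have, for every $k$-algebra $L$ and every $m\le\infty$,
$$
\IDer_L(A_L;m)=L\cdot\IDer_k(A;m)+\sum_{i\ge1,\ p^i\le m}\{l\in L\mid l^{p^i}=0\}\cdot\IDer_k(A;p^i-1).
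$$
No replacement is needed if $k$ is a perfect field. It follows that the leaps of the geometric fibres of a family vary constructibly.

\smallskip

{\em An exact criterion over a field} (Theorem \ref{exact}). Suppose that $k$ is a field of characteristic $p$. There is a finite system of equations $\sum_\alpha c_{j\alpha}Y_\alpha^{p^{e_\alpha}}=0$ over $k$ such that all the $\Phi^{L,A}_m$ are bijective if and only if the system has no non-zero solution in $L$. Every such system with $e_\alpha\ge1$ and without non-zero solutions in $k$ arises from some $A$.

\smallskip

The first result contains the separable case of \cite{Ti2}. The polynomial case, over any ring and now for all $m\le\infty$, is Corollary \ref{leading}. The G-ring hypothesis serves only to ensure that $A$ has finitely many leaps; we do not remove it.

Our tool is the obstruction to lengthening a Hasse-Schmidt derivation. Over an algebraically closed field, these obstructions and their relation to leaps are due to Miyamoto (see \cite[\S2]{Mi}). They form a chain of groups that are modules only through different powers of Frobenius. The main new step, Theorem \ref{flags}, controls such chains under base change by alternately passing to subquotients and extracting $p$-th roots.

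\smallskip

Section 1 develops the obstructions over a noetherian base. Section 2 introduces tests and proves the theorem on chains. Section 3 contains the results on base change, with examples showing that they are sharp.

\begin{center}
All rings are commutative, except for the ring $H$ in the proof of Lemma \ref{hopf}.
\end{center}

\section{Hasse-Schmidt derivations}

We write $A[\mu]_m=A[[\mu]]/(\mu^{m+1})$ and $A[\mu]_\infty=A[[\mu]]$. A Hasse-Schmidt derivation (HS-derivation) $D$ of length $m$ amounts to a $k$-algebra map $\varphi_D:A\to A[\mu]_m$, $a\mapsto\sum D_i(a)\mu^i$, that is the identity modulo $\mu$. We call $D$ an {\em integral} of $D_1$. The HS-derivations of length $m$ form a group $\HS_k(A;m)$, with $(D\circ E)_n=\sum_{i+j=n}D_i\circ E_j$; for $m=0$ it is trivial. Let $\ell(E)$ be the least $j\geq1$ with $E_j\ne0$. If $\ell(E)\ge j$, composing with $E$ leaves the components of index less than $j$ unchanged and adds $E_j$ to the $j$-th one.

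Let $D\in\HS_k(A;r)$ and $u\in\mu A[\mu]_m$, with $u^{r+1}=0$ if $r$ is finite. Then $a\mapsto\sum D_i(a)u^i$ defines an element of $\HS_k(A;m)$, which we denote by $D\sub u$. Finally, $\Leap_k(A)$ is the set of integers $n\ge2$ with $\IDer_k(A;n)\ne\IDer_k(A;n-1)$.

\subsection{Integrability of leading components}

In this subsection $k$ is arbitrary. We order $\N^r$ componentwise.

\begin{lem}\label{hopf}
Let $\Gamma\subset\N^r\setminus\{0\}$ be closed under addition, let $\gamma\in\Gamma\setminus(\Gamma+\Gamma)$, and let $1\le m\le\infty$. For each $\alpha\in\Gamma\cup\{0\}$ such that $\alpha\le i\gamma$ for some integer $i\le m$, let $D_\alpha:A\to A$ be $k$-linear. Assume that $D_0=\Id$ and $D_\alpha(ab)=\sum_{\beta+\beta'=\alpha}D_\beta(a)D_{\beta'}(b)$, where $\beta,\beta'\in\Gamma\cup\{0\}$. Then $D_\gamma\in\IDer_k(A;m)$.
\end{lem}

\begin{proof}
Let $H$ be the free associative ring on symbols $Z_\alpha$, $\alpha\in\Gamma$, with $Z_0=1$ and coproduct $\Delta Z_\alpha=\sum_{\beta+\beta'=\alpha}Z_\beta\otimes Z_{\beta'}$. It is $\N^r$-graded. Its graded dual $H^\vee$ is a connected commutative Hopf algebra, free of finite rank in each total degree. We show that $H^\vee$ is a polynomial ring, following the argument of Baker and Richter for quasisymmetric functions \cite[\S2]{BR}.

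For $f\in H^\vee$ and $p$ prime,
$$
f^p(Z_{p\alpha_1}\cdots Z_{p\alpha_l})\equiv f(Z_{\alpha_1}\cdots Z_{\alpha_l})^p\pmod p .
$$
Indeed, the left side is a sum over the ways of writing every $p\alpha_j$ as an ordered sum of $p$ elements of $\Gamma\cup\{0\}$. Simultaneous cyclic permutation preserves the terms of this sum and has exactly one fixed point. Hence $H^\vee\otimes\F_p$ is reduced. By Borel's theorem \cite[Th. 7.11]{MM}, applied after doubling the total degrees, it is a tensor product of graded algebras $\F_p[z]$ and $\F_p[z]/(z^{p^i})$. So it is a polynomial ring, and its Hilbert series determines the number of generators in each degree. Thus, in each degree, the group of indecomposables of $H^\vee$ has the same dimension modulo every prime, and is therefore free. Lifts of an $\N^r$-homogeneous basis of this group generate $H^\vee$, and they are algebraically independent by comparison of ranks.

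We have $H_\gamma=\Z Z_\gamma$, and $H^\vee$ has no decomposable elements of degree $\gamma$. So the element dual to $Z_\gamma$ can be taken as one of the generators. Send it to $\mu$ and the other generators to $0$. The resulting ring map $H^\vee\to\Z[\mu]$ has the form $f\mapsto\sum f(W_i)\mu^i$, where
$$
W_i\in H_{i\gamma},\qquad W_0=1,\qquad W_1=Z_\gamma,\qquad\Delta W_i=\sum_{j+j'=i}W_j\otimes W_{j'} .
$$
Substituting $D_\alpha$ for $Z_\alpha$ in the $W_i$, $i\le m$, gives an integral of $D_\gamma$ of length $m$.
\end{proof}

\begin{cor}\label{leading}
\begin{enumerate}
\item[(a)] If $D\in\HS_k(A;m)$ and $\ell(D)\ge j$, with $1\le j\le m<\infty$, then $D_j$ is $\lfloor m/j\rfloor$-integrable.
\item[(b)] If $A$ is essentially of finite type and $L$ is a polynomial ring over $k$, then $\Phi^{L,A}_m$ is bijective for all $m\le\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $\Gamma=\{j,j+1,\dots\}$ and $\gamma=j$. For (b), every $L$-derivation of $A_L$ is uniquely a finite sum $\sum t^\beta\delta_\beta$, where the $t^\beta$ are monomials and $\delta_\beta\in\Der_k(A)$. Let $D$ be an integral of length $m$, and write $D_n|_A=\sum t^\beta D_{(n,\beta)}$. Fix $\beta$ and set to zero the variables that do not occur in it. The lemma, with $\Gamma=\{(n,\beta')\mid n\ge1\}$ and $\gamma=(1,\beta)$, shows that $\delta_\beta$ is $m$-integrable.
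\end{proof}

In characteristic $p$, (a) follows from \cite[Th. 3.14 and 4.1]{Ti1}. Part (b) is closely related to the decomposition of multi-variate HS-derivations in \cite{NT}.

\subsection{Obstructions}

From now on $k$ is noetherian and $A$ is a localization of $k[X_1,\dots,X_d]/(F_1,\dots,F_s)$. Let $x\in A^d$ be the image of $X$ and let $J:A^d\to A^s$ be the jacobian matrix of $F$ at $x$. We put
$$
T=\operatorname{coker}J,\qquad\I_m=\IDer_k(A;m)\subset\I_1=\ker J .
$$

\begin{Def}
Let $L$ be a $k$-algebra and $B$ an $A_L$-algebra. The pair $(L,B)$ is {\em admissible} if, for all finite $n$, every $k$-algebra map $A\to B[\mu]_n$ lifting $A\to B$ is induced by a unique element of $\HS_L(B;n)$.
\end{Def}

The main example is $B=A_L$. Any $B$ formally \'etale over $A_L$ also gives an admissible pair. So does an adic completion of $A$, with $L=k$, because the Leibniz rule makes all the maps involved continuous.

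Fix an admissible pair. Then $D\mapsto\varphi_D(x)$ identifies $\HS_L(B;m)$ with the set of $\xi\in(B[\mu]_m)^d$ such that $\xi\equiv x \pmod\mu$ and $F(\xi)=0$. In particular $\Der_L(B)=\ker(B\otimes J)$. Every $D\in\HS_k(A;m)$ induces an element $\widetilde D\in\HS_L(B;m)$, and we obtain $B$-linear maps
$$
\Phi_m:B\otimes_A\I_m\longrightarrow\IDer_L(B;m),\qquad 1\le m\le\infty .
$$

Let $D\in\HS_L(B;n-1)$, $n\geq1$, and lift $\varphi_D(x)$ to $\xi\in B[\mu]^d$. Then $F(\xi)\equiv\mu^nv\pmod{\mu^{n+1}}$ with $v\in B^s$. Adding $\mu^nw$ to $\xi$ adds $Jw(0)$ to $v$. So the class $\ob_n(D)$ of $v$ in $B\otimes_AT$ is well defined, and it vanishes exactly when $D$ extends to length $n$. Clearly $\ob_n(\widetilde D)=1\otimes\ob_n(D)$ for $D\in\HS_k(A;n-1)$.

\begin{lem}\label{ob}
The map $\ob_n$ is a group homomorphism. If $D\in\HS_L(B;r-1)$ and $u\in\mu B[\mu]$ satisfies $u^r\equiv c\mu^n\pmod{\mu^{n+1}}$ with $c\in B$, then $\ob_n(D\sub u)=c\ob_r(D)$.
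\end{lem}

\begin{proof}
Let $D,E\in\HS_L(B;n-1)$. Write $B=P/I$, where $P$ is a polynomial ring over $k[X]$, possibly in infinitely many variables. Lift $\varphi_D$ to a $k[\mu]$-algebra map $\psi:P[\mu]\to B[\mu]_n$, so that $\psi(I)\subset\mu^nB$. Lift $\varphi_E(x)$ to $\eta\in P[\mu]^d$ with $\eta\equiv X\pmod\mu$. Then
$$
F(\eta)\equiv F(X)+\sum_{0<i<n}\mu^iw_i+\mu^nv\pmod{\mu^{n+1}},
$$
where the $w_i$ have entries in $I$ and $v$ represents $\ob_n(E)$. Applying $\psi$ gives $F(\psi\eta)=F(\psi X)+\mu^nv$. Since $\psi\eta$ lifts $\varphi_{D\circ E}(x)$, the first claim follows. For the second, substitute $u$ for $\mu$ in the congruence defining $\ob_r(D)$.
\end{proof}

Let $O_n(B)\subset B\otimes_AT$ be the image of $\ob_n$. We have $O_1(B)=0$. Lemma \ref{ob} gives $b^nO_n(B)\subset O_n(B)$ for $b\in B$, and $O_r(B)\subset O_n(B)$ for $r\mid n$. Put $O'_n(B)=\sum_{r\mid n,\,r<n}O_r(B)$. For the pair $(k,A)$ we write simply $O_n$ and $O'_n$.

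\begin{prop}\label{structure}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] $O'_n(B)=\{\ob_n(D)\mid D_1=0\}$.
\item[(b)] The rule $D_1\mapsto\ob_n(D)$ induces a group isomorphism
$$\IDer_L(B;n-1)/\IDer_L(B;n)\simeq O_n(B)/O'_n(B),$$
which carries multiplication by $b$ to multiplication by $b^n$.
\item[(c)] Suppose that $\Phi_r$ is surjective for all $r<n$, and let $\mathcal G$ generate the $A$-module $B$. Then the group $O_n(B)$ is generated by the elements $b^r\otimes o$ with $b\in\mathcal G$, $r\mid n$ and $o\in O_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\in\HS_L(B;n-1)$ with $\ell(D)=j<n$, and put $r=\lceil n/j\rceil$. By Corollary \ref{leading}(a), $D_j$ has an integral $E$ of length $r-1$. Composing $D$ with the inverse of $E\sub{\mu^j}$ increases $\ell$. Moreover $\ob_n(E\sub{\mu^j})$ equals $\ob_r(E)$ if $jr=n$, and $0$ otherwise. Descending induction on $j\ge2$ shows that $\ob_n(D)\in O'_n(B)$ when $D_1=0$. The same formula gives the other inclusion in (a).

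In (c) we can write $D_j=\sum b_\alpha\widetilde E^\alpha_1$ with $b_\alpha\in\mathcal G$ and $E^\alpha\in\HS_k(A;r-1)$. We run the same induction, now for $j\geq1$, with the composite of the $\widetilde E^\alpha\sub{b_\alpha\mu^j}$ in place of $E\sub{\mu^j}$.

Finally, $\HS_L(B;n-1)$ maps onto both groups in (b). By (a), both kernels are the product of $\ker\ob_n$ and $\{D\mid D_1=0\}$. The last claim in (b) follows by considering $D\sub{b\mu}$.
\end{proof}

\begin{cor}\label{leaps}
\begin{enumerate}
\item[(a)] Every leap of $A$ is a prime power, and $pO_{p^i}\subset O_{p^{i-1}}$ for every prime $p$ and $i\ge1$.
\item[(b)] If $A$ has no leap greater than $q$, then $\I_q=\I_\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Use the pair $(k[t],A[t])$. By Corollary \ref{leading}(b) and Proposition \ref{structure}(c) with $\mathcal G=\{t^i\}$, we have $O'_n(A[t])\subset O'_n[t]$. By Proposition \ref{structure}(b), $((1+t)^n-1-t^n)\,o\in O'_n(A[t])$ for $o\in O_n$. Hence $\binom niO_n\subset O'_n$ for $0<i<n$. The greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise.

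(b) For $n>q$ we have $O_n=O'_n$, so $O_n=\sum_{r\mid n,\,r\le q}O_r$ by induction. Thus any $D\in\HS_k(A;n-1)$ extends to length $n$ after composition with suitable elements $E\sub{\mu^{n/r}}$, $r\le q$. These change neither $D_1$ nor the components of index less than $n/q$. Start from length $q$ and do this for $n=q+1,q+2,\dots$. Each component is eventually constant, and the limit is an integral of $D_1$ of infinite length.
\end{proof}

\section{Tests and Frobenius flags}

\subsection{Tests}

\begin{Def}
A {\em test} over a noetherian ring $C$ is a pair $(Q,R)$, where $Q$ is a finite $C$-module and $R$ is a finite $C$-algebra that is a product, possibly empty, of domains of positive characteristic. A $C$-algebra $B$ {\em passes} the test if $\Tor_1^C(B,Q)=0$ and $B\otimes_CR$ is reduced.
\end{Def}

Taking direct sums and products, we can merge finitely many tests into one. If $B$ is flat, it passes $(Q,R)$ exactly when $B\otimes_C\Frac(R')$ is reduced for each of the factors $R'$ of $R$. So $B$ passes every test if and only if it is flat and its fibres of positive characteristic are geometrically reduced.

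We shall use generic freeness \cite[Th. 24.1]{Ma2}: a finite module over a finitely generated algebra over a noetherian domain becomes free over that domain after inverting a non-zero element of it.

\begin{prop}\label{transfer}
For every test over $A$ there is a test over $k$ such that, if $L$ passes the latter, then $A_L$ passes the former.
\end{prop}

\begin{proof}
We claim that, for $i\geq1$ and a finite module $Q$ over a $k$-algebra $C$ essentially of finite type, some test over $k$ forces $\Tor_i^k(L,Q)=0$. Since localization is exact, we may assume $C$ finitely generated. We use noetherian induction on the support of $Q$, for all $i$ at once. A prime filtration reduces us to $Q=C/\qq$ with $\qq$ prime. Let $\pp$ be the contraction of $\qq$ to $k$, and choose $f\in k\setminus\pp$ with $Q_f$ free over $(k/\pp)_f$. By induction, a test forces $\Tor^k_{i+1}(L,Q/fQ)=0$, and then $f$ acts injectively on $\Tor_i^k(L,Q)$. A syzygy module of $k/\pp$ gives a test forcing $\Tor_i^k(L,k/\pp)=0$, and then $\Tor_i^k(L,Q)_f=0$. This proves the claim.

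Let $(Q,R)$ be a test over $A$, and write $Q=A^n/Q'$. Then $\Tor_1^A(A_L,Q)=\ker(L\otimes_kQ'\to A_L^n)$ is a quotient of $\Tor_1^k(L,Q)$, so the claim takes care of $Q$.

Each factor of $R$ is a localization of a finitely generated $k$-algebra $C$ that is a domain of positive characteristic. It remains to force $L\otimes_kC$ to be reduced. Let $\pp=\ker(k\to C)$. There is a finite purely inseparable extension $K'$ of $\Frac(k/\pp)$ such that the compositum $K'\Frac(C)$ is separable over $K'$ \cite[Tag 030R]{St}. Choose a finite $k/\pp$-algebra $R_0\subset K'$ with fraction field $K'$, and let $C'=C[R_0]$ inside the compositum. Then $C'$ is finite over $C$, and $C'_g$ is smooth over $R_0$ for some $g\ne0$ in $C'$. By the claim, a test forces $\Tor_1^k(L,C'/C)=\Tor_1^k(L,C'/gC')=0$. In that case
$$
L\otimes_kC\subset L\otimes_kC'\subset L\otimes_kC'_g .
$$
The last ring is smooth over $L\otimes_kR_0$. So it is enough to require also that $L\otimes_kR_0$ be reduced.
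\end{proof}

\subsection{Frobenius flags}

In this subsection $A$ may be any noetherian ring, $T$ any finite $A$-module and $p$ any prime. Tensor products are over $A$.

\begin{Def}
A {\em $p$-flag} of length $e$ in $T$ is a chain of subgroups $0=N_0\subset N_1\subset\dots\subset N_e\subset T$ such that $a^{p^i}N_i\subset N_i$ and $pN_i\subset N_{i-1}$ for all $a\in A$ and $i\ge1$.
\end{Def}

We regard $M_i=N_i/N_{i-1}$ as an $A$-module through $a\cdot[o]=[a^{p^i}o]$. This is additive in $a$. Indeed, if $0<j<p^i$ has $p$-adic valuation $v$, then $\binom{p^i}ja^jb^{p^i-j}$ is an integer multiple of $p^{i-v}$ times a $p^v$-th power, so it maps $N_i$ into $N_v\subset N_{i-1}$. We call the flag {\em finite} if all the $M_i$ are finite $A$-modules.

For an $A$-algebra $B$, let $N_i(B)\subset B\otimes T$ be the group generated by the elements $b^{p^j}\otimes o$ with $b\in B$, $j\le i$ and $o\in N_j$. These groups form a $p$-flag over $B$, and we have $B$-linear surjections
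$$
\rho_i:B\otimes M_i\longrightarrow N_i(B)/N_{i-1}(B),\qquad b\otimes[o]\longmapsto[b^{p^i}\otimes o].
$$
We say that $B$ {\em preserves} the flag if all the $\rho_i$ are bijective. The construction is transitive: if $B$ preserves $N$ and a $B$-algebra $B'$ preserves $N(B)$, then $B'$ preserves $N$.

\begin{teo}\label{flags}
For every finite $p$-flag there is a test over $A$ such that every $A$-algebra passing the test preserves the flag.
\end{teo}

\begin{proof}
We use induction on the length $e$, for all $T$ at once. The case $e=0$ is trivial.

\smallskip
{\em Step 1: passing to subquotients.} Let $T'\subset T$ be a submodule and $T''=T/T'$. The groups $N'_i=N_i\cap T'$ and the images $N''_i$ of $N_i$ in $T''$ form $p$-flags. These are finite, because the sequences $0\to M'_i\to M_i\to M''_i\to0$ are exact. Suppose that $B$ preserves $N'$ and $N''$, and that $\Tor_1^A(B,T'')=0$, so that $B\otimes T'\subset B\otimes T$. We show by induction on $i$ that $N_i(B)\cap(B\otimes T')=N'_i(B)$ and that $\rho_i$ is injective.

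Let $z\in N_i(B)\cap(B\otimes T')$, and let $\xi\in B\otimes M_i$ be any element with $\rho_i(\xi)=[z]$. The image of $\xi$ in $B\otimes M''_i$ is killed by $\rho''_i$, so it is zero. Hence $\xi$ comes from some $\xi'\in B\otimes M'_i$. If $z'\in N'_i(B)$ represents $\rho'_i(\xi')$, then
$$
z-z'\in N_{i-1}(B)\cap(B\otimes T')=N'_{i-1}(B).
$$
Thus $z\in N'_i(B)$. When $z=0$ we get $\rho'_i(\xi')=0$, and so $\xi=0$.

Using a prime filtration, we may therefore assume that $T=C=A/\qq$ is a domain. Since $p^iN_i=0$, the flag is zero unless $C$ has characteristic $p$, which we now assume.

\smallskip
{\em Step 2: extracting $p$-th roots.} Let $K=\Frac(C)$. Lift finite sets of generators of the $M_i$ to the $N_i$. Every element of $N_e$ is a combination of these lifts with coefficients that are $p$-th powers in $C$. Choose among the lifts a basis $u_1,\dots,u_r$ of their span over the subfield $K^p$. The map
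$$
\sigma:C^{\oplus r}\longrightarrow C,\qquad\sigma(y)=\sum y_\beta^pu_\beta
$$
is additive and injective. Clearing denominators, we find $g\ne0$ in $C$ such that $g^pN_e$ lies in the image of $\sigma$. For $o\in N_e$ define $\hat o$ by $\sigma(\hat o)=g^po$, and put $P_i=\{\hat o\mid o\in N_{i+1}\}$ for $0\le i<e$. Since $\sigma(a^{p^i}y)=a^{p^{i+1}}\sigma(y)$, the group $P_0$ is a submodule isomorphic to $M_1$. For the same reason, the groups $\overline N_i=P_i/P_0$ form a $p$-flag of length $e-1$ in $\overline T=C^{\oplus r}/P_0$, with $\overline M_i\simeq M_{i+1}$.

Let $R=C[u_1^{1/p},\dots,u_r^{1/p}]\subset K^{1/p}$. The map $\iota:C^{\oplus r}\to R$, $y\mapsto\sum y_\beta u_\beta^{1/p}$, is linear and injective. By induction on $e$, there is a test forcing the following conditions:
$$
B\text{ preserves }\overline N,\qquad\Tor_1^A(B,\overline T)=\Tor_1^A(B,\operatorname{coker}\iota)=0,\qquad B\otimes R\text{ is reduced}.
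$$
Assume that they hold. Define $\sigma_B:(B\otimes C)^{\oplus r}\to B\otimes C$ by the same formula as $\sigma$. The image of $\sigma_B(y)$ in $B\otimes R$ is $((B\otimes\iota)(y))^p$, so $\sigma_B$ is injective.

Let $\xi=\sum b_\alpha\otimes[o_\alpha]\in\ker\rho_i$. There is a relation $\sum b_\alpha^{p^i}\otimes o_\alpha=\sum c_\gamma^{p^{j_\gamma}}\otimes o_\gamma$ with $1\le j_\gamma<i$ and $o_\gamma\in N_{j_\gamma}$. Multiplying it by $g^p$ and using the injectivity of $\sigma_B$, we obtain
$$
\sum b_\alpha^{p^{i-1}}\otimes\hat o_\alpha=\sum c_\gamma^{p^{j_\gamma-1}}\otimes\hat o_\gamma\qquad\text{in }B\otimes C^{\oplus r}.
$$
If $i=1$, the right side is zero, and $\xi=0$ because $B\otimes P_0\to B\otimes C^{\oplus r}$ is injective. If $i>1$, the image of this relation in $B\otimes\overline T$ says that $\overline\rho_{i-1}(\xi)=0$. So again $\xi=0$.
\end{proof}

\section{Base change}

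We return to the notation of subsection 1.2. For each prime $p$, the groups $N_i=O_{p^i}$, $i\le e$, form a finite $p$-flag in $T$ with $M_i\simeq\I_{p^i-1}/\I_{p^i}$, by Proposition \ref{structure}(b) and Corollary \ref{leaps}(a).

\subsection{Integrals of finite length}

\begin{prop}\label{criterion}
Let $(L,B)$ be admissible and $q\ge1$ an integer. Assume that $\Phi_1$ is bijective and that $\Phi_n$ is injective for $n\le q$. Then $\Phi_1,\dots,\Phi_q$ are all bijective if and only if $B$ preserves the flag $(O_{p^i})_{p^i\le q}$ for every prime $p\le q$.
\end{prop}

\begin{proof}
Let $2\le n\le q$ and suppose that $\Phi_r$ is bijective for $r<n$. Then the cokernel of $\Phi_n$ is the kernel of
\begin{equation}\label{graded}
B\otimes_A(\I_{n-1}/\I_n)\longrightarrow\IDer_L(B;n-1)/\IDer_L(B;n).
\end{equation}
If $n$ is not a prime power, the source is zero. If $n=p^i$, Proposition \ref{structure}(c) gives $O_n(B)=N_i(B)$ and $O'_n(B)=N_{i-1}(B)$. Proposition \ref{structure}(b) then identifies (\ref{graded}) with $\rho_i$. Both implications follow by induction on $n$.
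\end{proof}

\begin{teo}\label{finite}
Let $A$ be essentially of finite type over a noetherian ring $k$, and let $q\ge1$ be an integer.
\begin{enumerate}
\item[(a)] There is a test over $A$ such that $\Phi_m$ is bijective for all $m\le q$ and all admissible pairs $(L,B)$ in which $B$ passes the test.
\item[(b)] There is a test over $k$ such that $\Phi^{L,A}_m$ is bijective for all $m\le q$ and all $L$ passing the test.
\end{enumerate}
\end{teo}

\begin{proof}
If $\Tor_1^A(B,T)=0$, then $\Phi_1$ is surjective. If $\Tor_1^A(B,A^d/\I_n)=0$, then $\Phi_n$ is injective. Merge these conditions, for $n\le q$, with the tests that Theorem \ref{flags} attaches to the flags of Proposition \ref{criterion}. This proves (a), and (b) follows from Proposition \ref{transfer}.
\end{proof}

A localization of $A$ passes every test. So we recover the equality $\IDer_k(S^{-1}A;m)=S^{-1}\I_m$ for finite $m$ \cite[Cor. 2.3.5]{Na}.

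\subsection{Integrals of infinite length}

A {\em G-ring} is a noetherian ring whose local rings have geometrically regular formal fibres. We use three facts from \cite[Tags 07PV, 0AH2, 07GC]{St}. Algebras essentially of finite type over a G-ring are G-rings. The map from a G-ring to any of its adic completions is regular. Finally, by Popescu's theorem, a regular map of noetherian rings is a filtered colimit of smooth maps. Below, $G'$ and $y'$ denote jacobian matrices.

\begin{lem}\label{smooth}
Assume that $A$ is a G-ring and let $\delta\in\I_\infty$. There are finite tuples $G$ and $y=(y_1,\dots,y_d)$ of polynomials without constant term in some $A[z_1,\dots,z_h]$, and a vector $v\in A^h$, such that
$$
A[z]/(G)\text{ is smooth over }A,\qquad F_j(x+y)\in(G)\text{ for all }j,\qquad G'(0)v=0,\qquad y'(0)v=\delta(x).
$$
\end{lem}

\begin{proof}
Let $D$ be an integral of $\delta$ of infinite length. The composite $A\to A[\mu]\to A[[\mu]]$ is regular. So the $A$-algebra map $A[X]/(F)\to A[[\mu]]$, $X\mapsto\varphi_D(x)$, factors through a smooth algebra $A[z]/(G)$. After translating $z$ by constants, its image is congruent to $v\mu$ modulo $\mu^2$ for some $v\in A^h$. Let $x+y$ represent the image of $X$ in $A[z]/(G)$. The remaining assertions follow by reducing modulo $\mu^2$.
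\end{proof}

\begin{lem}\label{denominators}
Let $S\subset A$ be a multiplicative set such that $S^{-1}A$ is a G-ring. If $\delta\in\I_1$ becomes $\infty$-integrable on $S^{-1}A$, then $c\delta\in\I_\infty$ for some $c\in S$.
\end{lem}

\begin{proof}
Take $G,y,v$ over $S^{-1}A$ as in Lemma \ref{smooth}. Since $G$ and $y$ have no constant terms, after rescaling $z$ by an element of $S$ we can lift them to polynomials over $A$ without constant terms. Append the $F_j(x+y)$ to $G$; this does not change the ideal over $S^{-1}A$. After multiplying $v$ by an element of $S$, we may assume that $v\in A^h$, $G'(0)v=0$ and $y'(0)v=g\delta(x)$ with $g\in S$. Let $f\in S$ annihilate the $S$-torsion of $\operatorname{coker}G'(0)$.

We construct $v_1=v,v_2,\ldots\in A^h$ such that $\zeta=f\sum v_i\mu^i$ satisfies $G(\zeta)=0$. Let $n\ge2$ and suppose that $\zeta_n=f\sum_{i<n}v_i\mu^i$ satisfies $G(\zeta_n)\equiv0\pmod{\mu^n}$. Only the terms of $G$ of degree at least $2$ contribute to the coefficient of $\mu^n$ in $G(\zeta_n)$, so this coefficient has the form $f^2w$. By smoothness, the solution modulo $\mu^n$ lifts to one modulo $\mu^{n+1}$ over $S^{-1}A$. Hence the class of $w$ in $\operatorname{coker}G'(0)$ is $S$-torsion, and $fw=-G'(0)v_n$ for some $v_n$. Then $G(\zeta_n+fv_n\mu^n)\equiv0\pmod{\mu^{n+1}}$, as required. Now $x\mapsto x+y(\zeta)$ defines an integral of $fg\delta$ of infinite length.
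\end{proof}

Over an algebraically closed field the next proposition is Miyamoto's theorem \cite[Th. 1.1]{Mi}. We follow his reduction to modules of finite length, with Lemma \ref{denominators} in place of his estimates.

\begin{prop}\label{bounded}
If $A$ is a G-ring, then $\I_q=\I_\infty$ for some integer $q$.
\end{prop}

\begin{proof}
The supports of the modules $\I_n/\I_\infty$ form a decreasing sequence of closed sets, eventually equal to some $Z$. Suppose that $Z\neq\emptyset$, and let $\qq$ be minimal in $Z$. For large $n$ the module $(\I_n/\I_\infty)_\qq$ has finite length, so the sequence $(\I_n)_\qq=\IDer_k(A_\qq;n)$ is stationary. By Corollary \ref{leaps}(b) its limit is $\IDer_k(A_\qq;\infty)$, which equals $(\I_\infty)_\qq$ by Lemma \ref{denominators}. This contradicts $\qq\in Z$.
\end{proof}

\begin{teo}\label{main}
Let $A$ be essentially of finite type over a noetherian ring $k$. Assume that $k$ is a G-ring or, more generally, that $A$ has finitely many leaps. Then there is a test $(Q,R)$ over $k$ such that
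$$
\Phi^{L,A}_m:L\otimes_k\IDer_k(A;m)\longrightarrow\IDer_L(A_L;m)
$$
is bijective for all $1\le m\le\infty$ whenever $\Tor_1^k(L,Q)=0$ and $L\otimes_kR$ is reduced. Likewise, in Theorem \ref{finite}(a) one test over $A$ serves for all $m\le\infty$.
\end{teo}

\begin{proof}
By Proposition \ref{bounded} or Corollary \ref{leaps}(b), $\I_q=\I_\infty$ for some $q$. Take the tests of Theorem \ref{finite} for this $q$. For $q\le m\le\infty$, the bijection $\Phi_q$ is the composite of $\Phi_m$ and the inclusion $\IDer_L(B;m)\subset\IDer_L(B;q)$. Hence $\Phi_m$ is bijective.
\end{proof}

For example, if $A$ is a G-ring, any adic completion $\widehat A$ passes every test. So $\widehat A\otimes_A\IDer_k(A;m)=\IDer_k(\widehat A;m)$ for all $m\le\infty$.

The class of tests in Theorem \ref{main} cannot be replaced by a weaker one:

\begin{prop}\label{converse}
Let $(Q,R)$ be a test over $k$, and let $q\ge1$ bound the characteristics of the factors of $R$. There is a finitely generated $k$-algebra $A$ with the following property: if $\Phi_m^{L,A}$ is surjective for one $m$ with $q\le m\le\infty$, then $L$ passes $(Q,R)$.
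\end{prop}

\begin{proof}
HS-derivations fix idempotents, so $\IDer$ commutes with finite products of algebras. We may therefore treat $Q$ and each factor of $R$ separately.

Write $Q$ as the cokernel of a matrix $U$, and put $A=k[X]/(UX)$. If $l\in\ker(L\otimes U)$, then $X\mapsto X+l\mu$ defines a HS-derivation of $A_L$ of infinite length. For $\delta\in\Der_k(A)$, the value of $\delta(X)$ at $X=0$ lies in $\ker U$. So the surjectivity of $\Phi_m^{L,A}$ implies that $\ker U$ generates $\ker(L\otimes U)$, that is, $\Tor_1^k(L,Q)=0$.

Now let $R$ be a domain of characteristic $p\le q$, generated as a $k$-module by $r_1,\dots,r_n$. Let $C=k\oplus R\epsilon$ with $\epsilon^2=0$, and put
$$
A=C[X_1,\dots,X_n]\Big/\Big(\sum r_i^p\epsilon X_i^p\Big).
$$
Let $a\mapsto\overline a$ be the map $A_L\to L$ that kills $X$ and $R\epsilon$. For $\delta\in\Der_L(A_L)$ put $\lambda(\delta)=\sum\overline{\delta(X_i)}\otimes r_i\in L\otimes_kR$.

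Given $D\in\HS_k(A;m)$, apply $\varphi_D$ to the defining equation, set $X=0$ and take the coefficient of $\mu^p$. We get $(\sum\overline{D_1(X_i)}\,r_i)^p=0$ in $R$. Since $R$ is reduced, $\lambda$ vanishes on the image of $\Phi^{L,A}_m$. On the other hand, if $z=\sum l_i\otimes r_i$ satisfies $z^p=0$, then $X_i\mapsto X_i+l_i\mu$ defines a $C_L$-linear HS-derivation $E$ of $A_L$ of infinite length, with $\lambda(E_1)=z$. So surjectivity forces $z=0$, and $L\otimes_kR$ is reduced.
\end{proof}

\subsection{Arbitrary extensions}

From now on $A$ is finitely generated. Suppose for a moment that
\begin{equation}\label{free}
\F_p\subset k,\qquad\I_q=\I_\infty\text{ for some }q=p^e,\qquad\text{every }\I_{n-1}/\I_n\text{ is a free }k\text{-module}.
\end{equation}
The flags attached to primes other than $p$ are then zero. Let $N=(O_{p^i})_{i\le e}$. For $1\le i\le e$ choose $\delta_\alpha\in\I_{p^i-1}$, $\alpha\in\Lambda_i$, lifting a $k$-basis of $\I_{p^i-1}/\I_{p^i}$. For $\alpha\in\Lambda_i$ put $q_\alpha=p^i$, choose an integral $D^\alpha$ of $\delta_\alpha$ of length $q_\alpha-1$, and let $o_\alpha=\ob_{q_\alpha}(D^\alpha)$. With $\Lambda=\bigsqcup\Lambda_i$, we have $\I_1=\I_\infty\oplus\bigoplus_{\alpha\in\Lambda}k\delta_\alpha$. For a $k$-algebra $L$, consider the additive map
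$$
\theta_L:L^{(\Lambda)}\longrightarrow L\otimes_kT,\qquad(l_\alpha)\longmapsto\sum l_\alpha^{q_\alpha}\otimes o_\alpha .
$$

\begin{lem}\label{theta}
Under (\ref{free}), the image of $\theta_L$ is $N_e(A_L)$. Moreover, $A_L$ preserves $N$ if and only if $\theta_L$ is injective.
\end{lem}

\begin{proof}
The map $\theta_L$ sends $L^{(\Lambda_1\cup\dots\cup\Lambda_i)}$ into $N_i(A_L)$, and it induces the surjections $\rho_i$ on successive quotients. Both claims follow by induction on $i$.
\end{proof}

In characteristic $p$ we write $\nn_i(L)=\{l\in L\mid l^{p^i}=0\}$. The decomposition in Step 3 below is modelled on the structure theory of cocommutative Hopf algebras by sequences of divided powers (\cite{Sw}, \cite{Ne}).

\begin{teo}\label{generic}
Let $k$ be a noetherian domain with fraction field $K$, and let $A$ be a finitely generated $k$-algebra.
\begin{enumerate}
\item[(a)] If $K$ has characteristic $0$, there is $f\ne0$ in $k$ such that, for every $k_f$-algebra $L$ and every $m\le\infty$, $\Phi^{L,A}_m$ is bijective and $\IDer_L(A_L;m)=\Der_L(A_L)$.
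\item[(b)] If $K$ has characteristic $p>0$, there are $f\ne0$ in $k$ and a finite $k_f$-subalgebra $k'$ of the perfect closure $\overline K$ of $K$ with the following property. Put $A'=A_{k'}$. For every $k'$-algebra $L$ and every $m\le\infty$, $\Phi_m^{L,A'}$ is injective and
\begin{equation}\label{formula}
\IDer_L(A_L;m)=L\cdot\IDer_{k'}(A';m)+\sum_{i\ge1,\ p^i\le m}\nn_i(L)\cdot\IDer_{k'}(A';p^i-1).
\end{equation}
In particular $\Phi_m^{L,A'}$ is bijective if $L$ is reduced. Moreover, $\Leap_L(A_L)=\Leap_{k'}(A')$ for all $L\ne0$.
\end{enumerate}
\end{teo}

\begin{proof}
If $A$ and $T$ are flat over $k$, the exact sequence $0\to\I_1\to A^d\to A^s\to T\to0$ stays exact after any base change. In that case $\Phi_1^{L,A}$ is bijective for all $L$.

(a) Every $k$-derivation of the G-ring $A_K$ is $\infty$-integrable. By Lemma \ref{denominators}, $f\I_1\subset\I_\infty$ for some $f\ne0$ in $k$. By generic freeness we may also assume that $A_f$ and $T_f$ are free over $k_f$. The assertion follows.

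\smallskip
(b) {\em Step 1: the choice of $k'$.} By Proposition \ref{bounded}, there is $q=p^e$ such that every $q$-integrable $\overline K$-derivation of $A_{\overline K}$ is $\infty$-integrable. Choose finite sets of generators of $\IDer_{\overline K}(A_{\overline K};m)$ for $m\le q$ and for $m=\infty$. For the former choose integrals of length $m$, and for the latter choose data $G,y,v$ as in Lemma \ref{smooth}. All of these, with their stated properties, descend to $A_{k'}$ for some finitely generated $k$-algebra $k'\subset\overline K$; for smoothness see \cite[17.7.8]{EGA}. By smoothness, $v\mu$ lifts to a zero $\zeta$ of $G$ over $A_{k'}[[\mu]]$, and $x\mapsto x+y(\zeta)$ defines a HS-derivation of infinite length. Thus $\Phi_m^{\overline K,A_{k'}}$ is surjective for all $m\le\infty$. It is injective by flatness.

Every non-zero element of $k'$ divides a non-zero element of $k$, and $k'_f$ is finite over $k_f$ for some $f\neq0$ in $k$. So we may replace $k$ by $k'$, and we remain free to invert a non-zero element. The finite $A$-module $\I_q/\I_\infty$ vanishes after tensoring with $\overline K$. Since $\I_q$ commutes with localization, we may assume that $\I_q=\I_\infty$. From then on all the $\I_m$ commute with localization.

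Let $V\subset T$ be the $k$-span of $O_q$. By Proposition \ref{structure}(c), it commutes with localization of $k$. It is a module over the subalgebra $k[x_1^q,\dots,x_d^q]$, over which $A$ is finite. By generic freeness we may therefore assume that $A$, $T/V$ and all the $\I_{n-1}/\I_n$ are free over $k$. In particular (\ref{free}) holds.

\smallskip
{\em Step 2: the elements $1\otimes o_\alpha\in L\otimes_kT$ are linearly independent over every $L$.} By Lemma \ref{theta}, the $o_\alpha$ span $V$. By the same lemma and Proposition \ref{criterion}, $\theta_{\overline K}$ is injective. Since $\overline K$ is perfect, the $o_\alpha$ are linearly independent over $\overline K$, hence over $k$. So they form a basis of $V$, which is a direct summand of $T$. This proves the claim. It also shows that $T$ is free, so that $\Phi_1^{L,A}$ is bijective. Each $\I_m$ is a direct summand of the $k$-module $\I_1$, so $\Phi_m^{L,A}$ is injective.

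\smallskip
{\em Step 3: a decomposition.} Fix a total order on $\Lambda$. We claim that, for finite $n$, every $D\in\HS_L(A_L;n)$ can be written as
\begin{equation}\label{normal}
D=\Big(\mathop{\circ}_{\alpha\in\Lambda}\widetilde D^\alpha\sub{u_\alpha}\Big)\circ E\pmod{\mu^{n+1}}.
\end{equation}
Here the $u_\alpha\in\mu L[\mu]$ are almost all zero and satisfy $u_\alpha^{q_\alpha}\equiv0\pmod{\mu^{n+1}}$, and $E\in\HS_L(A_L;\infty)$ satisfies $E_1\in L\cdot\I_\infty$.

The case $n=0$ is trivial. For $n\ge1$, write the truncation of $D$ to length $n-1$ in this form, and let $u_\alpha^{q_\alpha}\equiv c_\alpha\mu^n\pmod{\mu^{n+1}}$. The obstruction of this truncation is zero, and by Lemma \ref{ob} it equals $\sum c_\alpha\otimes o_\alpha$. By Step 2, all the $c_\alpha$ vanish. So the same expression defines a HS-derivation $D'$ of length $n$, which agrees with $D$ below index $n$. Then $D_n-D'_n$ is a derivation, say $\sum l_\alpha\delta_\alpha+\varepsilon$ with $l_\alpha\in L$ and $\varepsilon\in L\cdot\I_\infty$. Let $E'$ be an integral of $\varepsilon$ of infinite length. Replace $u_\alpha$ by $u_\alpha+l_\alpha\mu^n$ and $E$ by $E\circ E'\sub{\mu^n}$. This does not change $u_\alpha^{q_\alpha}$ modulo $\mu^{n+1}$, and it yields (\ref{normal}).

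\smallskip
{\em Step 4: the formula.} In (\ref{normal}) we have $D_1=\sum l_\alpha\delta_\alpha+E_1$, where $l_\alpha$ is the coefficient of $\mu$ in $u_\alpha$. Moreover $l_\alpha^{q_\alpha}=0$ whenever $q_\alpha\le n$. Taking $n=\min(m,q)$, we see that the left side of (\ref{formula}) is contained in the right side. Conversely, if $l\in\nn_i(L)$ and $D\in\HS_k(A;p^i-1)$, then $\widetilde D\sub{l\mu}$ is an integral of $lD_1$ of infinite length. This proves (\ref{formula}). It follows that $A_L$ can leap only at powers of $p$, and that
$$
\IDer_L(A_L;p^i-1)/\IDer_L(A_L;p^i)\simeq(L/\nn_i(L))^{(\Lambda_i)} .
$$
This gives the assertion on leaps.
\end{proof}

\begin{cor}
Let $A$ be finitely generated over a noetherian ring $k$. Then $\Spec k$ is a finite union of locally closed subsets, on each of which the set of leaps of the geometric fibre of $A$ is constant.
\end{cor}

\begin{proof}
By noetherian induction, it is enough to find a non-empty open set with this property when $k$ is a domain. Take $\Spec k_f$ as in Theorem \ref{generic}. In case (b), each of its geometric points lifts to $k'$.
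\end{proof}

\begin{ej}
The cover $k'$ cannot be omitted, even when the fibres of $A$ are geometrically normal. Let $k$ be a localization of $\F_p[a]$ and let $A=k[x,y,z,w]/(zw+x^p+ay^p)$. Then $T=A/(z,w)$. The module $\I_1$ is generated by $\partial_x$, $\partial_y$ and the $\infty$-integrable derivation $z\partial_z-w\partial_w$. By Proposition \ref{structure}(b), $u\partial_x+v\partial_y$ is $p$-integrable if and only if $u^p+av^p=0$ in $T$. This forces $u$ and $v$ to vanish at the origin. But if $L\neq0$ and $a=b^p$ in $L$, then $b\partial_x-\partial_y$ is $\infty$-integrable on $A_L$. So for $m\ge p$, $\Phi_m^{L,A}$ is not surjective for any perfect field $L$ over $k$.
\end{ej}

\subsection{Extensions of a field}

Let $k$ be a field of characteristic $p>0$. By a {\em $p$-system} we mean a finite system of equations
\begin{equation}\label{system}
\sum_{\alpha=1}^rc_{j\alpha}Y_\alpha^{q_\alpha}=0\qquad(j=1,\dots,n),
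\end{equation}
where $r\geq0$, $c_{j\alpha}\in k$, and each $q_\alpha>1$ is a power of $p$. It is {\em anisotropic over $L$} if its only solution in $L^r$ is $0$. For $r\ge1$ this implies that $L$ is reduced.

We need a theorem of van den Dries and Schmidt \cite[Th. 1.8 and 2.5]{DS}. Let $L^*$ be an ultraproduct of fields $L_\nu$. For a finite set of variables $X$, let $L^*[X]_{\rm int}$ be the ultraproduct of the rings $L_\nu[X]$. Then $L^*[X]_{\rm int}$ is faithfully flat over $L^*[X]$, and every prime ideal of $L^*[X]$ generates a prime ideal in it.

\begin{teo}\label{exact}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item[(a)] For every finitely generated $k$-algebra $A$ there is a $p$-system such that, for every $k$-algebra $L$, the maps $\Phi^{L,A}_m$, $1\le m\le\infty$, are all bijective if and only if the system is anisotropic over $L$.
\item[(b)] Every $p$-system that is anisotropic over $k$ has this property for some finite local $k$-algebra $A$.
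\end{enumerate}
\end{teo}

\begin{proof}
(a) By Proposition \ref{bounded}, (\ref{free}) holds. Every $L$ is flat over $k$. So, by Proposition \ref{criterion}, Lemma \ref{theta} and the proof of Theorem \ref{main}, all the $\Phi_m^{L,A}$ are bijective if and only if $\theta_L$ is injective. When restricted to finitely many variables, the equation $\theta_L=0$ is a $p$-system. We must show that one finite set of variables suffices for all $L$.

Suppose not. The set $\Lambda$ is countable; write it as an increasing union of non-empty finite sets $\Sigma_\nu$, $\nu\in\N$. For each $\nu$ there is $L_\nu$ such that $\theta_{L_\nu}$ is injective on $L_\nu^{\Sigma_\nu}$ but has a zero $l\neq0$ in $L_\nu^{(\Lambda)}$. The ring $L_\nu$ is reduced, so $l$ stays non-zero in its localization at some minimal prime, which is a field. The substitution $l_\alpha\mapsto c^{q/q_\alpha}l_\alpha$ multiplies $\theta$ by $c^q$. This allows us to clear denominators, so injectivity on the variables in $\Sigma_\nu$ persists under localization. Thus we may assume that each $L_\nu$ is a field.

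Let $L^*$ and $B$ be the ultraproducts of the $L_\nu$ and of the $A_{L_\nu}$ for a non-principal ultrafilter. A zero of $\theta_{L^*}$ involves finitely many variables and equations, so $\theta_{L^*}$ is injective. Hence $A_{L^*}$ preserves $N$.

We claim that $B=L^*[X]_{\rm int}/(F)$ passes every test over $A_{L^*}$. It is flat by the theorem just recalled. Let $R=L^*[X,Y]/\mathfrak P$ be a domain finite over $A_{L^*}$. For each variable $Y_j$, choose $h_j\in\mathfrak P\cap L^*[X][Y_j]$ monic in $Y_j$. Division by these polynomials shows that $L^*[X,Y]_{\rm int}/(h)=L^*[X]_{\rm int}[Y]/(h)$. Therefore $B\otimes_{A_{L^*}}R=L^*[X,Y]_{\rm int}/(\mathfrak P)$, which is a domain. This proves the claim. By Theorem \ref{flags} and transitivity, $B$ preserves $N$.

Now choose finitely many $w_{j\beta}\in N_j$ whose classes generate the $A$-modules $M_j$. Since the $\rho_j$ are surjective, an $A$-algebra $C$ fails to preserve $N$ exactly when there are $i\le e$ and $c_{j\beta}\in C$ with
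$$
\sum_{j\le i}\sum_\beta c_{j\beta}^{p^j}\otimes w_{j\beta}=0\ \text{ in }C\otimes_AT,\qquad\sum_\beta c_{i\beta}\otimes[w_{i\beta}]\ne0\ \text{ in }C\otimes_AM_i .
$$
As $T$ and the $M_i$ are finitely presented, this condition passes to ultraproducts. It holds for every $A_{L_\nu}$, hence for $B$. This is a contradiction.

\smallskip
(b) Consider the system (\ref{system}). If $r=0$, take $A=k$. Otherwise choose $h\ge n+5+\max q_\alpha$ with $p\nmid h-1$. In $P=k[t,y,x_1,\dots,x_r]$, let $W_0$ be the span of $t^{h-1}y$ and of the monomials $tx_\alpha^iy^{h-1-i}$, $0\le i<h$. Let $W$ be the span of $W_0$ and of the forms
$$
w_j=t^{j+2}\sum_\alpha c_{j\alpha}x_\alpha^{q_\alpha}y^{h-j-2-q_\alpha}\qquad(j=1,\dots,n).
$$
The space $W$ is graded by the degree in $t$, and the degrees $2$, $h-2$ and $h$ do not occur in it. Put $A=P/(W+\mathfrak m^{h+1})$, where $\mathfrak m$ is the ideal of the variables.

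Let $C=L[\mu]_m$. An element of $\HS_L(A_L;m)$ is given by a substitution $g$ of the variables by polynomials over $C$, which is the identity modulo $\mu$ and preserves the ideal of $A$. Suppose that the constant part of $g$ is congruent to $\mu^iv$ modulo $\mu^{i+1}$. The terms of degree $h-1$ in $g(w)$ show that the derivative of every $w\in W$ in the direction $v$ is zero. Taking $w=t^{h-1}y$ and $w=tx_\alpha^{h-1}$ gives $v=0$. So $g$ has no constant part. Hence the only condition on $g$ is that its linear part preserve $C\otimes W$.

We claim that this linear part has the form
\begin{equation}\label{linear}
t\mapsto\tau t,\qquad y\mapsto\eta y,\qquad x_\alpha\mapsto\eta(\lambda_\alpha x_\alpha+u_\alpha y),\qquad\text{with }\tau,\eta,\lambda_\alpha\in1+\mu C,\quad u_\alpha\in\mu C.
\end{equation}
Suppose that, modulo $\mu^{i+1}$, it differs from such a map by $\mu^i\varepsilon$, where $\varepsilon$ is a linear vector field over $L$. Maps of the form (\ref{linear}) preserve $C\otimes W_0$, so $\varepsilon(W_0)\subset L\otimes W$. Applied to $t^{h-1}y$, this gives $\varepsilon(t)\in Lt$ and $\varepsilon(y)\in Ly$. Applied to $tx_\alpha^{h-1}$, it gives $\varepsilon(x_\alpha)\in Lx_\alpha+Ly$. The claim follows by induction on $i$.

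The map (\ref{linear}) preserves $C\otimes W$ if and only if it sends each $w_j$ into $Cw_j$. This means that $u=(u_\alpha)$ solves (\ref{system}), and that $\lambda_\alpha^{q_\alpha}=\lambda_\beta^{q_\beta}$ whenever $c_{j\alpha}c_{j\beta}\ne0$ for some $j$. Accordingly, $\IDer_L(A_L;m)$ is a direct sum of three modules, compatibly with base change.

The first comes from $\tau$, $\eta$ and the non-linear terms, which are unconstrained. It commutes with every base change. The second comes from $(\lambda_\alpha)$, which ranges over a diagonalizable group. That group is a product of copies of $\mathbb G_m$ and of groups of roots of unity. For reduced $L$, each factor contributes $L$ or $0$, depending only on the factor and on $m$. So the second module commutes with reduced base change. The third is the set $\Theta_m(L)$ of coefficients of $\mu$ in the solutions $u\in(\mu C)^r$ of (\ref{system}).

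Suppose that the system is anisotropic over $L$, so that $L$ is reduced. Taking the coefficient of $\mu^{p^i}$ in (\ref{system}) for each $p^i\le m$, we see that the elements $v$ of $\Theta_m(L)$ satisfy $v_\alpha=0$ whenever $q_\alpha\le m$. Conversely, any such $v$ gives a solution $u=v\mu$. The same description holds over $k$, so every $\Phi^{L,A}_m$ is bijective.

Suppose instead that $l\ne0$ is a solution over $L$, and let $q'$ be the largest $q_\alpha$ with $l_\alpha\ne0$. Put $u_\alpha=l_\alpha\mu^{q'/q_\alpha}$ if $l_\alpha\neq0$, and $u_\alpha=0$ otherwise. This solution shows that $\Theta_\infty(L)\ne0$, whereas $\Theta_\infty(k)=0$. So $\Phi^{L,A}_\infty$ is not surjective.
\end{proof}

\begin{thebibliography}{EGA}

\bibitem[BR]{BR} A. Baker and B. Richter, {\em Quasisymmetric functions from a topological point of view}, arXiv:math/0605743.

\bibitem[DS]{DS} L. van den Dries and K. Schmidt, {\em Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984), 77--91.

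\bibitem[EGA]{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[HS]{HS} H. Hasse and F. K. Schmidt, {\em Noch eine Begr\"undung der Theorie der h\"oheren Differentialquotienten in einem algebraischen Funktionenk\"orper einer Unbestimmten}, J. Reine Angew. Math. 177 (1937), 215--237.

\bibitem[Ma1]{Ma1} H. Matsumura, {\em Integrable derivations}, Nagoya Math. J. 87 (1982), 227--245.

\bibitem[Ma2]{Ma2} H. Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, {\em On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[Mi]{Mi} T. Miyamoto, {\em Finiteness of leaps of modules of integrable derivations of algebras of finite type}, arXiv:2512.00690.

\bibitem[Na]{Na} L. Narv\'aez Macarro, {\em On the modules of $m$-integrable derivations in non-zero characteristic}, Adv. Math. 229 (2012), 2712--2740.

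\bibitem[NT]{NT} L. Narv\'aez Macarro and M. P. Tirado Hern\'andez, {\em On the bracket of integrable derivations}, arXiv:1912.11635.

\bibitem[Ne]{Ne} K. Newman, {\em Sequences of divided powers in irreducible, cocommutative Hopf algebras}, Trans. Amer. Math. Soc. 163 (1972), 25--34.

\bibitem[St]{St} The Stacks Project Authors, {\em The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Sw]{Sw} M. E. Sweedler, {\em Hopf algebras with one grouplike element}, Trans. Amer. Math. Soc. 127 (1967), 515--526.

\bibitem[Ti1]{Ti1} M. P. Tirado Hern\'andez, {\em Leaps of modules of integrable derivations in the sense of Hasse-Schmidt}, arXiv:1901.03580.

\bibitem[Ti2]{Ti2} M. P. Tirado Hern\'andez, {\em On the behavior of modules of $m$-integrable derivations in the sense of Hasse-Schmidt under base change}, arXiv:1905.01704.

\end{thebibliography}

\end{document}
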